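\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}\newtheorem{Rmk}[Thm]{Remark}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\title{Uniqueness of the diagonal in monotone complete cross-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan, Weiss and Wright showed that the monotone cross-product of a free
action depends only on its generic orbit equivalence relation. We prove the
converse for ergodic actions on perfect products of Polish spaces. The
isomorphism is not assumed to preserve the diagonal, and the second action
may be any free action on a Stonean space. In fact, in these factors, which
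include the Takenouchi--Dyer factor, any two maximal abelian subalgebras with
faithful normal conditional expectations are unitarily conjugate. As an
application, we obtain $2^{\aleph_1}$ non-isomorphic small wild factors with
the same diagonal, and hence the same weight and spectroid.
\end{abstract}

\maketitle

\section{Introduction}
A $C^*$-algebra is monotone complete if every bounded increasing net of
self-adjoint elements has a supremum. Von Neumann algebras and injective
$C^*$-algebras have this property. A monotone complete factor that is not a
von Neumann algebra is called \emph{wild}. The first examples, due to
Dyer~\cite{Dyer} and Takenouchi~\cite{Tak}, come from the group measure space
construction with meagre sets in place of null sets. More generally, a free
ergodic action of a countable group $G$ on a Stonean space $S$ gives a factor
$M(S,G)$, the monotone cross-product, in which $C(S)$ is a maximal abelian
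subalgebra with a faithful normal conditional expectation. We shall call any
subalgebra of this kind a \emph{diagonal}. The book of Sait\^o and
Wright~\cite{SWbook} gives an account of these factors.

Actions that are orbit equivalent modulo meagre sets have isomorphic
cross-products~\cite{SWW,SW13}. The isomorphism problem asks whether the
converse is true. For isomorphisms that preserve the diagonal it is true, by an
argument going back to Singer~\cite{Singer}, so the issue is whether the
factor determines its diagonal. For von Neumann algebras it need
not~\cite{CJ}. Uniqueness of the Cartan subalgebra up to unitary conjugacy
fails already in the hyperfinite $\mathrm{II}_1$ factor~\cite{FM}, and the
first $\mathrm{II}_1$ factors in which it holds were found by Ozawa and
Popa~\cite{OP}. There are also uniqueness theorems for uniform Roe algebras,
due to White and Willett~\cite{WW} and Vignati~\cite{Vignati}, where the
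minimal projections of the diagonal play an essential part.

As far as we know, neither question had been decided for any wild factor. The
closest result is the theorem of Sullivan, Weiss and Wright~\cite{SWW} that
all generically free and ergodic actions on perfect Polish spaces are orbit
equivalent. They therefore give a single factor, the Takenouchi--Dyer factor.
This makes the diagonals arising from such actions conjugate by
automorphisms, but it says nothing about inner automorphisms or about other
diagonals. On larger spaces there are many factors: Hamana~\cite{Hamana}
found $2^{\mathfrak c}$ small wild factors, and Sait\^o and
Wright~\cite{SW07,SW13} distinguished $2^{\mathfrak c}$ cross-products by
their weight and spectroid invariants. However, these invariants take the same
value on $M(S,G)$ as on $C(S)$, and so they cannot tell apart two actions on
one space.

We answer both questions for generic dynamics on Polish spaces and on
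arbitrary products of Polish spaces. What we use about these spaces is a
covering property, which we call selectivity. Theorem~\ref{t:unique} says that
if a monotone complete $C^*$-algebra without a type~I summand has one
selective diagonal, then all of its diagonals are unitarily conjugate. No
regularity is assumed of any of them. It follows that the cross-product of a
free ergodic action on a perfect selective space determines the action up to
orbit equivalence, among all free actions of countable groups on Stonean
spaces (Theorem~\ref{t:main}). In particular, the Takenouchi--Dyer factor has
a unique diagonal up to unitary conjugacy, although it comes from an action
of $\mathbb Z$. We then construct, for each regular uncountable cardinal
$\kappa$, a family of $2^\kappa$ non-isomorphic factors from actions on the
one space $\{0,1\}^\kappa$ (Theorem~\ref{t:many}). We do not know whether
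selectivity can be replaced by separability of $S$, which is the setting
of~\cite{SW13}.

The proof compares two diagonals $A$ and $B$ by means of the measures that the
expectation onto $A$ induces on the spectrum of $B$. The main point is that
these measures must have atoms. Otherwise selectivity produces a sequence that
tends rapidly to zero for one expectation and does not tend to zero for the
other, and this contradicts a form of Egorov's theorem. The passage from atoms
to partial isometries is modelled on Popa's intertwining
technique~\cite[Appendix]{Popa}. Since a wild factor has no normal states and
no weak compactness is available, we construct the required limits by
polarization, as in Kadison and Pedersen~\cite{KP}.

Section~\ref{s:prelim} collects background on monotone complete algebras,
selectivity and cross-products. Section~\ref{s:egorov} proves the convergence
theorem. In Section~\ref{s:norm} we study the partial isometries that carry
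one diagonal into another and show that there are enough of them.
Section~\ref{s:recover} assembles them into a unitary and recovers the action.
The last section contains the application.

\section{Preliminaries}\label{s:prelim}

\subsection{Monotone complete algebras}
Throughout, $M$ is a monotone complete $C^*$-algebra, isomorphisms are
$*$-isomorphisms, and $|c|^2=c^*c$. We use the following standard facts;
see~\cite{SWbook}. If $a_i\uparrow a$, then $c^*a_ic\uparrow c^*ac$ for all
$c\in M$. The projections of $M$ form a complete lattice, and the supremum of
an increasing net of projections is the same in this lattice as in the
self-adjoint part of $M$. In particular, if $ce_i=0$ for a family of
projections with supremum $1$, then $c=0$. A maximal abelian $*$-subalgebra is
closed under bounded monotone suprema, and its spectrum is Stonean, that is,
compact Hausdorff and extremally disconnected. We identify its projections
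with the clopen subsets of its spectrum. A \emph{partition} is an orthogonal
family of non-zero projections with supremum $1$.

A positive map is \emph{normal} if it preserves suprema of bounded increasing
nets. A \emph{diagonal} of $M$ is a maximal abelian $*$-subalgebra $A$
admitting a faithful normal conditional expectation $E_A\colon M\to A$. We
shall often use the Schwarz inequalities $|E_A(c)|^2\leq E_A(c^*c)$ and
$|E_A(c)|^2\leq E_A(cc^*)$.

The next proposition is an instance of the order limits of~\cite{KP}.

\begin{Prop}\label{p:glue}
Let $(e_i)$ be an increasing net of projections with supremum $1$, and let
$z_i\in M$ be contractions with $z_je_i=z_i$ whenever $j\geq i$. Then there is
a unique contraction $x\in M$ with $xe_i=z_i$ for all $i$.
\end{Prop}
\begin{proof}
For $k=0,1,2,3$, put $w_{i,k}=(z_i+\ii^ke_i)(z_i+\ii^ke_i)^*$. Since
$z_i+\ii^ke_i=(z_j+\ii^ke_j)e_i$ for $j\geq i$, these elements increase with
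$i$. They are bounded by $4$; let $w_k$ be their supremum. We have
$z_i=\frac14\sum_k\ii^kw_{i,k}$, and we define $x=\frac14\sum_k\ii^kw_k$. For
$j\geq i$,
\[|xe_i-z_i|^2=|(x-z_j)e_i|^2\leq\frac14\sum_ke_i(w_k-w_{j,k})^2e_i
\leq\sum_ke_i(w_k-w_{j,k})e_i.\]
The right-hand side decreases to $0$ with $j$, so $xe_i=z_i$. Also
$xx^*=\sup_ixe_ix^*\leq1$. Uniqueness is clear.
\end{proof}

\subsection{Selective algebras}
We call a commutative monotone complete $C^*$-algebra $B$, or its spectrum,
\emph{selective} if, for every sequence of partitions $\Q_1,\Q_2,\ldots$ in
$B$, there are $q_n\in\Q_n$ with $\sup_nq_n=1$. This is the selective
countable chain condition of~\cite{Aurichi}. Taking a constant sequence shows
that every orthogonal family of non-zero projections in $B$ is countable.
Selectivity passes to $Bq$ for each non-zero projection $q\in B$.

A set of non-zero subprojections of $q_0$ is \emph{dense below} $q_0$ if every
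non-zero subprojection of $q_0$ in $B$ dominates one of its members.

\begin{Prop}\label{p:tails}
Let $B$ be selective, let $q_0\in B$ be a non-zero projection and let
$D_1,D_2,\ldots$ be dense below $q_0$. Then there are $q_n\in D_n$ such that
$\sup_{n\geq m}q_n=q_0$ for every $m$.
\end{Prop}
\begin{proof}
A maximal orthogonal subfamily of $D_n$ is a partition in $Bq_0$. Split the
positive integers into infinitely many infinite sets and apply selectivity of
$Bq_0$ along each of them. Every tail contains one of these sets.
\end{proof}

For a topological space $X$, let $S_X$ be the Stone space of the complete
Boolean algebra of regular open subsets of $X$. Homeomorphisms of $X$ induce
homeomorphisms of $S_X$. If $X$ is a perfect Polish space, then $C(S_X)$ is
the \emph{Dixmier algebra} of bounded Borel functions modulo meagre sets,
which does not depend on $X$.

\begin{Prop}\label{p:products}
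If $X$ is a product of any family of non-empty Polish spaces, then $S_X$ is
selective.
\end{Prop}
\begin{proof}
Fix a countable base in each factor, and use the resulting basic open sets of
$X$. Given partitions $\Q_n$, let $\mathcal V_n$ be a maximal disjoint family
of non-empty basic open sets each lying in a member of $\Q_n$. It has dense
union, and it is countable because a product of separable spaces satisfies
the countable chain condition. So the members of all the $\mathcal V_n$
involve only a countable set $J$ of coordinates. List the non-empty basic open
sets involving only coordinates in $J$ as $U_1,U_2,\ldots$, and choose
$V_n\in\mathcal V_n$ meeting $U_n$. Then $\bigcup_nV_n$ is dense in $X$, and
we take for $q_n$ the member of $\Q_n$ containing $V_n$.
\end{proof}

On the other hand, a non-atomic probability algebra is not selective, as one
sees from partitions into sets of measure at most $4^{-n}$.

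\subsection{Cross-products}\label{ss:cross}
Let a countable group $G$ act by homeomorphisms on a Stonean space $S$. The
action is \emph{free} if no $g\neq1$ fixes a non-empty open set pointwise, and
\emph{ergodic} if the only invariant clopen sets are $\emptyset$ and $S$. A
topologically free, topologically transitive action on a regular Hausdorff
space $X$ induces a free ergodic action on $S_X$.

Let $H$ be a countable group acting on a Stonean space $T$, and let
$\theta\colon S\to T$ be a homeomorphism. Write $e_{g,h}$ for the interior of
$\{s\mid\theta(gs)=h\theta(s)\}$, which is clopen. We call $\theta$ an
\emph{orbit equivalence} if
\begin{equation}\label{eq:oe}
\sup_{h\in H}e_{g,h}=1\quad(g\in G),\qquad
\sup_{g\in G}e_{g,h}=1\quad(h\in H).
\end{equation}
By Baire's theorem, this means that $\theta$ maps orbits onto orbits outside
a meagre set.

We need the following properties of the monotone cross-product $M(S,G)$ of a
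free action; see~\cite{Tak,SWW,SW13,SWbook}. It is a monotone complete
$C^*$-algebra containing $A=C(S)$ as a diagonal. It contains unitaries $u_g$
with $u_g^*au_g=a\circ g$ for $a\in A$, and an element $c$ is zero if
$E_A(u_g^*c)=0$ for all $g$. It is a factor if the action is ergodic. Finally,
it is the algebra of bounded matrices over the orbit relation modulo meagre
sets, so that an orbit equivalence of free actions extends to an isomorphism
$M(S,G)\to M(T,H)$ carrying $C(S)$ onto $C(T)$.

\section{Almost uniform convergence}\label{s:egorov}
The following form of Egorov's theorem lets us pass from one expectation to
another. For von Neumann algebras, results of this kind go back to
Sait\^o~\cite{Saito}.

\begin{Prop}\label{p:egorov}
Let $A$ be a diagonal of $M$, and let $c_1,c_2,\ldots\in M$ satisfy
$E_A(|c_n|^2)\leq4^{-n}$. Then there are projections $e_k\uparrow1$ in $M$
such that $\|c_ne_k\|^2\leq k2^{-n}$ for all $k$ and $n$.
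\end{Prop}
\begin{proof}
Put $s_{m,N}=\sum_{n=m}^N2^n|c_n|^2$ and $h_m=\inf_N(1+s_{m,N})^{-1}$. Since
$1-(1+s)^{-1}\leq s$ for $s\geq0$, normality gives
$E_A(1-h_m)\leq2^{1-m}$. From
$1+s_{1,N}\leq(1+\|s_{1,m-1}\|)(1+s_{m,N})$ we see that $h_m$ is dominated by
a multiple of $h_1$.

In a maximal abelian subalgebra containing $h_1$, let $e_k$ be the closure of
the open set $\{h_1>1/k\}$, and put $f=1-\sup_ke_k$. Then $h_1f=0$, so
$h_mf=0$ and $f\leq1-h_m$ for every $m$. Hence $E_A(f)=0$ and $f=0$. Finally,
$e_k\leq kh_1\leq k(1+s_{1,N})^{-1}$, which gives
$\|(1+s_{1,N})^{1/2}e_k\|^2\leq k$. Thus $2^ne_k|c_n|^2e_k\leq k$.
\end{proof}

We shall combine this with the inequality
\begin{equation}\label{eq:split}
|c|^2\leq2\|ce\|^2+2\|c\|^2(1-e),
\end{equation}
which holds for every projection $e$ because $c=ce+c(1-e)$.

\section{The normalizer of a pair of diagonals}\label{s:norm}

\subsection{Intertwining partial isometries}
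For diagonals $A$ and $B$ of $M$, let $N(A,B)$ be the set of partial
isometries $v\in M$ with
\[vBv^*\subseteq A\quad\text{and}\quad v^*Av\subseteq B.\]
In particular, $vv^*\in A$ and $v^*v\in B$. Clearly $N(A,B)^*=N(B,A)$. Since
the projections of $B$ commute, $N(A,B)N(B,C)\subseteq N(A,C)$ for any third
diagonal $C$. Thus the \emph{normalizer} $N(B)=N(B,B)$ is an inverse
semigroup, and it contains the projections of $B$.

\begin{Prop}\label{p:sums}
Suppose that $v_i\in N(A,B)$ have orthogonal initial projections and
orthogonal final projections. Then there is $v\in N(A,B)$ with
$vv_i^*v_i=v_i$, $v^*v=\sup_iv_i^*v_i$ and $vv^*=\sup_iv_iv_i^*$.
\end{Prop}
\begin{proof}
Put $e_i=v_i^*v_i$ and $e=\sup_ie_i$. Proposition~\ref{p:glue}, applied to the
finite sums of the $v_i$, gives $v$ with $ve_i=v_i$ and $v(1-e)=0$.
Multiplying by the $e_j$ shows that $v^*v=e$ and $v_iv_i^*v=v_i$. For positive
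$b\in B$, the element $vbv^*$ is the supremum of the finite sums of the
$v_ibv_i^*$, and so belongs to $A$. The case $b=1$ gives the formula for
$vv^*$, and the inclusion $v^*Av\subseteq B$ then follows in the same way.
\end{proof}

We write $v=\sum_iv_i$. Our goal in this section is to show that $N(A,B)$ is
large when $B$ is selective. Fix diagonals $A=C(S)$ and $B=C(T)$ and a
non-zero contraction $c\in M$. For $s\in S$, define a Radon measure $\mu_s$ on
$T$ by
\[\int b\,d\mu_s=E_A(c^*bc)(s)\qquad(b\in B).\]

\subsection{Existence of atoms}

\begin{Prop}\label{p:atoms}
If $B$ is selective, then there are $\eps>0$ and a non-zero projection
$p\in A$ such that $\mu_s$ has an atom of mass at least $\eps$ for every
$s\in p$.
\end{Prop}
\begin{proof}
By regularity of $\mu_s$ and compactness of $T$, the largest mass of a point
is
\[\alpha(s)=\inf_{\Q}\max_{q\in\Q}E_A(c^*qc)(s),\]
where $\Q$ runs over the finite partitions in $B$. So the sets
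$O_n=\{\alpha<4^{-n}\}$ are open. Suppose that the proposition fails. Then
each $O_n$ is dense.

Since $E_B$ is faithful, there are $\gamma>0$ and a non-zero projection
$q_0\in B$ with $E_B(cc^*)>\gamma$ on $q_0$. Let $D_n$ be the set of non-zero
projections $q\leq q_0$ in $B$ for which some projection $P\in A$ satisfies
\begin{equation}\label{eq:pair}
PE_A(c^*qc)\leq4^{-n}\quad\text{and}\quad qE_B(cPc^*)\geq\gamma q.
\end{equation}
We claim that $D_n$ is dense below $q_0$. Let $0\neq q'\leq q_0$. The clopen
subsets $P$ of $O_n$ increase to $1$, so $E_B(cPc^*)$ increases to
$E_B(cc^*)$. Hence, for one such $P$, we have $E_B(cPc^*)>\gamma$ on a
non-empty clopen subset $q''$ of $q'$. By compactness of $P$ and passage to a
common refinement, there is a finite partition in $B$ all of whose members
satisfy the first inequality of~\eqref{eq:pair}. One of these meets $q''$, and
the intersection belongs to $D_n$. This proves the claim.

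By Proposition~\ref{p:tails}, choose $q_n\in D_n$ with
$\sup_{n\geq m}q_n=q_0$ for all $m$. Let $P_n$ be as in~\eqref{eq:pair} and
put $c_n=q_ncP_n$. Then $E_A(|c_n|^2)\leq4^{-n}$, so
Proposition~\ref{p:egorov} gives projections $e_k\uparrow1$ with
$\|c_ne_k\|^2\leq k2^{-n}$. On the other hand,
$E_B(c_nc^*)\geq\gamma q_n$. The Schwarz inequality and~\eqref{eq:split} yield
\[\gamma^2q_n\leq E_B(c|c_n|^2c^*)\leq2k2^{-n}+2E_B(c(1-e_k)c^*).\]
For fixed $k$ and all large $n$, it follows that
$E_B(c(1-e_k)c^*)\geq\frac14\gamma^2q_n$. Taking the supremum over these $n$,
we obtain
\[E_B(c(1-e_k)c^*)\geq\tfrac14\gamma^2q_0\qquad\text{for every }k.\]
But the left-hand side decreases to $0$ because $E_B$ is normal, a
contradiction.
\end{proof}

\subsection{From atoms to partial isometries}
Let $\eps$ and $p$ be as in the conclusion of Proposition~\ref{p:atoms}. The
set
\[Z=\{(s,t)\in p\times T\mid\mu_s(\{t\})\geq\eps\}\]
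is closed. Indeed, if $\mu_s(\{t\})<\eps$, then $E_A(c^*qc)(s)<\eps$ for some
clopen neighborhood $q$ of $t$, and this inequality persists near $s$.
Gleason's theorem~\cite{Gleason} states that a continuous surjection from a
compact Hausdorff space onto a Stonean space has a continuous section. So
there is a continuous map $\sigma\colon p\to T$ whose graph lies in $Z$. It
defines a unital $*$-homomorphism $\pi\colon B\to Ap$ by
$\pi(b)=b\circ\sigma$, and
\begin{equation}\label{eq:dom}
\eps\pi(b)\leq E_A(c^*bc)\qquad(0\leq b\in B).
\end{equation}
In particular, $\pi$ is normal.

\begin{Prop}\label{p:intertwiner}
There is a contraction $x\in M$ such that $xb=\pi(b)x$ for all $b\in B$ and
$E_A(xc)\geq\eps p$.
\end{Prop}
\begin{proof}
Let $\Q$ be a partition in $B$, possibly infinite. The finite sums of the
elements $\pi(q)c^*q$ with $q\in\Q$ are contractions, so
Proposition~\ref{p:glue} gives a contraction $x_\Q$ with
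\[x_\Q q=\pi(q)c^*q=\pi(q)x_\Q\qquad(q\in\Q).\]
The second equality, and the equality $px_\Q=x_\Q$, are checked by multiplying
on the right by the members of $\Q$. By~\eqref{eq:dom}, we have
$\pi(q)E_A(x_\Q c)=\pi(q)E_A(c^*qc)\geq\eps\pi(q)$. Since
$\sup_{q\in\Q}\pi(q)=p$, it follows that
\begin{equation}\label{eq:lower}
E_A(x_\Q c)\geq\eps p.
\end{equation}

Put $f_\Q=E_B(|x_\Q|^2)$, so that $qf_\Q=qE_B(c\pi(q)c^*)$ for $q\in\Q$.
Suppose that $\Q'$ refines $\Q$, and let $q'\leq q$ with $q'\in\Q'$ and
$q\in\Q$. Then $(x_\Q-x_{\Q'})q'=\pi(q-q')c^*q'$. Therefore
\begin{equation}\label{eq:pyth}
E_B(|x_\Q-x_{\Q'}|^2)=f_\Q-f_{\Q'}.
\end{equation}
Thus the $f_\Q$ form a decreasing net in $B$. Let $f$ be its infimum.

This infimum can be approached uniformly. Indeed, let $\delta>0$ and let
$q'\in B$ be a non-zero projection. For some $\Q$ the open set
$\{f_\Q<f+\delta\}$ meets $q'$. Choose a non-zero $q\leq q'$ lying in this set
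and under a member of $\Q$. Then
$qE_B(c\pi(q)c^*)\leq qf_\Q\leq f+\delta$. A maximal orthogonal family of
projections $q$ with $qE_B(c\pi(q)c^*)\leq f+\delta$ is therefore a partition
$\Q'$, and $f_{\Q'}\leq f+\delta$.

Consequently, there are partitions $\Q_n$, each refining the previous one,
with $f_{\Q_n}\leq f+4^{-n}$. Write $x_n=x_{\Q_n}$. By~\eqref{eq:pyth},
\begin{equation}\label{eq:cauchy}
E_B(|x_n-x_\Q|^2)\leq4^{-n}\qquad\text{whenever $\Q$ refines $\Q_n$.}
\end{equation}
Apply Proposition~\ref{p:egorov} to $B$ and the differences $x_n-x_{n+1}$. We
obtain projections $e_k\uparrow1$ such that $(x_ne_k)_n$ converges in norm for
each $k$. By Proposition~\ref{p:glue}, there is a contraction $x$ with
$\|(x-x_n)e_k\|\to0$ for each $k$, and $x=px$. By~\eqref{eq:split},
\begin{equation}\label{eq:error}
|x-x_n|^2\leq2\|(x-x_n)e_k\|^2+8(1-e_k).
\end{equation}

Let $b\in B$ be a projection and put $d=xb-\pi(b)x$. Let $\Q$ be a refinement
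of $\Q_n$ each of whose members lies under $b$ or under $1-b$. Then
$x_\Q b=\pi(b)x_\Q$, so $d=yb-\pi(b)y$ with $y=x-x_\Q$.
Using~\eqref{eq:cauchy}, we get
\[E_B(|d|^2)\leq4E_B(|y|^2)\leq8E_B(|x-x_n|^2)+8\cdot4^{-n}.\]
Inserting~\eqref{eq:error} and letting $n\to\infty$ gives
$E_B(|d|^2)\leq64E_B(1-e_k)$ for every $k$. Hence $d=0$. Since the projections
span a dense subspace of $B$, the first assertion follows.

For $s\in p$, let $\rho(s)$ be the distance from $E_A(xc)(s)$ to the real
half-line $[\eps,\infty)$. By~\eqref{eq:lower} and the Schwarz inequality,
$\rho^2\leq E_A(c^*|x-x_n|^2c)$ on $p$. Now~\eqref{eq:error} gives
$\rho^2\leq8E_A(c^*(1-e_k)c)$ on $p$ for every $k$. As $\rho$ is continuous
and $E_A$ is normal, $\rho=0$. This is the second assertion.
\end{proof}

\begin{Thm}\label{t:enough}
Let $A$ and $B$ be diagonals of $M$ with $B$ selective. For every non-zero
$c\in M$, there is $v\in N(A,B)$ with $E_A(vc)\neq0$.
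\end{Thm}
\begin{proof}
We may assume that $c$ is a contraction. Let $\eps,p,\sigma,\pi$ and $x$ be as
above. For $a\in A$, the element $x^*ax$ commutes with $B$ and hence belongs
to $B$. Put $g=E_A(xx^*)$. Then
$g\geq E_A(xcc^*x^*)\geq|E_A(xc)|^2\geq\eps^2p$.

We first show that the fibers of $\sigma$ have bounded size. Let $a\leq p$ be
a projection of $A$. Apply $E_A$ to the identity
$\pi(x^*ax)xx^*=xx^*axx^*=|axx^*|^2$ to obtain
\[\pi(x^*ax)\,g\geq|E_A(axx^*)|^2=ag^2.\]
Thus $(x^*ax)(\sigma(s))\geq\eps^2$ for all $s\in a$. If $s_1,\ldots,s_m$ are
distinct points with the same image $t$, choose disjoint clopen sets
$a_i\leq p$ with $s_i\in a_i$. Then
$m\eps^2\leq\sum_i(x^*a_ix)(t)\leq1$.

Next, $\sigma$ maps clopen sets to clopen sets. Indeed, for a projection
$a\leq p$, normality of $\pi$ gives a least projection $q\in B$ with
$\pi(q)\geq a$. This is the least clopen set containing the closed set
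$\sigma(a)$, and so it equals $\sigma(a)$.

Now take a fiber of the largest size $m$, with $a_1,\ldots,a_m$ as above, and
put $V=\bigcap_i\sigma(a_i)$. Every point of $V$ has a preimage in each $a_i$,
and hence exactly one in each. So $\sigma$ is injective on the non-empty
clopen set $a=a_1\cap\sigma^{-1}(V)$, which means that $\pi(B)a=Aa$. The
element $axx^*a$ commutes with $\pi(B)$, and therefore with $A$. It follows
that $axx^*a=E_A(axx^*a)=ag$, which is invertible in $Aa$.

Put $v=(ag)^{-1/2}x$, the inverse being taken in $Aa$. Then $vv^*=a$ and
$vb=\pi(b)v$ for $b\in B$. Hence $vBv^*=\pi(B)a\subseteq A$ and
$v^*Av\subseteq x^*Ax\subseteq B$. Finally,
$E_A(vc)=(ag)^{-1/2}E_A(xc)\geq\eps a\neq0$.
\end{proof}

\begin{Rmk}
The case $A=B$ says that a selective diagonal is automatically regular, in the
sense that an element of $M$ is determined by its coefficients $E_B(vc)$ with
$v\in N(B)$. By contrast, every maximal abelian subalgebra of a
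$\mathrm{II}_1$ factor is a diagonal, including the singular ones.
\end{Rmk}

\section{Recovering the action}\label{s:recover}
Recall that a projection $e$ is \emph{abelian} in $M$ if $eMe$ is commutative.
For projections $e,f$ in a diagonal $B$, write $e\sim f$ if $e=v^*v$ and
$f=vv^*$ for some $v\in N(B)$. This is an equivalence relation. We use
selectivity once more to show that $N(B)$ is properly infinite. For actions on
Polish spaces this is the familiar generic compressibility, cf.~\cite{SWW}.

\begin{Prop}\label{p:infinite}
Let $B$ be a selective diagonal of $M$, no non-zero projection of which is
abelian in $M$. Then there are isometries $w_1,w_2,\ldots\in N(B)$ with
orthogonal final projections.
\end{Prop}
\begin{proof}
Let $e\in B$ be a non-zero projection. As $eMe\neq Be$, there is a non-zero
$c\in eMe$ with $E_B(c)=0$. Theorem~\ref{t:enough} gives $v\in N(B)$ with
$E_B(vc)\neq0$, and we may replace $v$ by $eve$. Then $v\notin B$, so
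$(1-b)vb\neq0$ for some projection $b\in B$. This element of $N(B)$ has
orthogonal initial and final projections, both under $e$. By taking a maximal
family of such elements, with all their initial and final projections
orthogonal, and applying Proposition~\ref{p:sums}, we see that every
projection of $B$ is the sum of two equivalent projections.

Put $f_0=1$ and write $f_{n-1}=f_n+g_n$ with $f_n\sim g_n$. The $g_n$ are
orthogonal, and by induction $1$ is a sum of $2^n$ projections equivalent to
$g_n$. Hence the set $D_n$ of non-zero projections equivalent to a
subprojection of $g_n$ is dense below $1$.

Split the positive integers into infinite sets $I_1,I_2,\ldots$. For each $j$,
Proposition~\ref{p:tails} gives $q_n\in D_n$, for $n\in I_j$, with supremum
$1$. Replace them by orthogonal subprojections with the same supremum, and
carry the $n$th of these under $g_n$ by an element of $N(B)$. The sum of these
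partial isometries is an isometry $w_j\in N(B)$ with final projection under
$\sup_{n\in I_j}g_n$.
\end{proof}

We can now prove the uniqueness theorem. Its hypothesis on abelian projections
holds whenever $M$ has no type~I summand, and in particular in every wild
factor.

\begin{Thm}\label{t:unique}
Let $M$ be a monotone complete $C^*$-algebra with a selective diagonal $B$, no
non-zero projection of which is abelian in $M$. Then for every diagonal $A$ of
$M$ there is a unitary $u\in M$ with $uBu^*=A$.
\end{Thm}
\begin{proof}
We first check that an orthogonal family $(p_i)$ of non-zero projections in
$A$ is countable. Fix $n$ and put $U_i=\{E_B(p_i)>1/n\}$. No point lies in
more than $n$ of these open sets. Every non-empty clopen set therefore
contains a non-empty clopen set meeting at most $n$ of them: intersect it with
as many of the $U_i$ as possible. A maximal disjoint family of such clopen
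sets is countable and has dense union, so only countably many $U_i$ are
non-empty. Since $n$ is arbitrary and $E_B$ is faithful, the family $(p_i)$ is
countable.

Choose a maximal family $(v_j)$ of non-zero elements of $N(A,B)$ with
orthogonal final projections. It is countable. Put $p=1-\sup_jv_jv_j^*$. If
$p\neq0$, then Theorem~\ref{t:enough} gives $v\in N(A,B)$ with
$E_A(pv)=E_A(vp)\neq0$, and $pv$ contradicts maximality. So $p=0$. With the
$w_j$ of Proposition~\ref{p:infinite}, the sum $w=\sum_jv_jw_j^*$ belongs to
$N(A,B)$ and satisfies $ww^*=1$.

Put $e=w^*w\in B$. The map $c\mapsto w^*cw$ is an isomorphism of $M$ onto
$eMe$ carrying $A$ onto $Be$. Thus $A$ satisfies the same hypotheses as $B$.
Exchanging their roles, we obtain $z\in N(A,B)$ with $z^*z=1$.

We finish by the Schr\"oder--Bernstein argument. The map
$q\mapsto1-w^*(1-zqz^*)w$ preserves order on the complete lattice of
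projections of $B$, and so has a fixed point $q$. The elements $zq$ and
$w(1-q)$ of $N(A,B)$ have initial projections $q$ and $1-q$, and final
projections $zqz^*$ and $1-zqz^*$. Their sum is a unitary $u\in N(A,B)$, and
hence $uBu^*=A$.
\end{proof}

It remains to identify the normalizer in a cross-product. The argument is the
classical one~\cite{Singer}.

\begin{Prop}\label{p:piecewise}
Let $G$ act freely on $S$, and let $u\in M(S,G)$ be a unitary such that
$u^*au=a\circ\varphi$ for all $a\in A=C(S)$, where $\varphi$ is a
homeomorphism of $S$. Then the interiors of the sets
$\{s\mid\varphi(s)=gs\}$, for $g\in G$, have dense union.
\end{Prop}
\begin{proof}
Put $a_g=E_A(u_g^*u)$. For $a\in A$, we have
$(a\circ g)a_g=E_A(u_g^*au)=a_g(a\circ\varphi)$. So $\varphi$ agrees with $g$
on the open set $\{a_g\neq0\}$. If a clopen set $e$ misses all these sets,
then $E_A(u_g^*ue)=0$ for all $g$, whence $ue=0$ and $e=0$.
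\end{proof}

The solution of the isomorphism problem follows. By
Proposition~\ref{p:products}, it applies to $S=S_X$ whenever $X$ is a product
of Polish spaces and has no isolated points.

\begin{Thm}\label{t:main}
Let a countable group $G$ act freely and ergodically on a selective Stonean
space $S$ without isolated points. Let a countable group $H$ act freely on any
Stonean space $T$. The following conditions are equivalent.
\begin{enumerate}
\item The two actions are orbit equivalent.
\item There is an isomorphism $M(S,G)\to M(T,H)$ carrying $C(S)$ onto $C(T)$.
\item The $C^*$-algebras $M(S,G)$ and $M(T,H)$ are isomorphic.
\end{enumerate}
Moreover, every isomorphism $M(S,G)\to M(T,H)$ carries $C(S)$ onto $C(T)$
after composition with an inner automorphism.
\end{Thm}
\begin{proof}
That (1) implies (2) was recalled in Subsection~\ref{ss:cross}, and (2)
implies (3). Suppose that (2) holds, and let $\theta\colon S\to T$ be the
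induced homeomorphism. Applying Proposition~\ref{p:piecewise} in each
cross-product to the canonical unitaries of the other gives the two conditions
in~\eqref{eq:oe}. So (2) implies (1).

Let $\Phi\colon M(S,G)\to M(T,H)$ be any isomorphism. It preserves order, so
$\Phi^{-1}(C(T))$ is a diagonal of $M(S,G)$. A non-empty clopen set
$e\subseteq S$ splits into non-empty clopen sets $e_1$ and $e_2$, and by
ergodicity $e_2u_ge_1\neq0$ for some $g$. Hence $e$ is not abelian. By
Theorem~\ref{t:unique}, $\Phi^{-1}(C(T))=uC(S)u^*$ for some unitary $u$. This
proves the last statement, and with it that (3) implies (2).
\end{proof}

Let $[G]$ be the full group of the action, consisting of the homeomorphisms
that satisfy the conclusion of Proposition~\ref{p:piecewise}. It is a normal
subgroup of the group $\mathcal N[G]$ of orbit equivalences of the action with
itself.

\begin{Cor}
For $G$ and $S$ as in Theorem~\ref{t:main}, restriction to the diagonal
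induces a surjective homomorphism
$\operatorname{Out}M(S,G)\to\mathcal N[G]/[G]$.
\end{Cor}
\begin{proof}
Every outer class contains an automorphism preserving $C(S)$, and this induces
an element of $\mathcal N[G]$. By Proposition~\ref{p:piecewise}, the element
is well defined modulo $[G]$. Surjectivity holds because orbit equivalences
extend to the cross-product.
\end{proof}

Sullivan, Weiss and Wright~\cite{SWW} proved that every free ergodic action of
a countable group on the Dixmier algebra has the Takenouchi--Dyer factor as
its cross-product. Theorems~\ref{t:unique} and~\ref{t:main} supply the
converse.

\begin{Cor}
All diagonals of the Takenouchi--Dyer factor are unitarily conjugate. The
cross-product of a free action of a countable group on a Stonean space $T$ is
isomorphic to this factor if and only if the action is ergodic and $C(T)$ is
isomorphic to the Dixmier algebra.
\end{Cor}

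\section{An application to the classification of wild factors}
We conclude by showing that on an uncountable product the number of factors is
as large as it can be. Our invariant records the factors of an action over
which it is relatively weakly mixing. The use of stationary sets and ladders
follows the $\Gamma$-invariant in the theory of almost free abelian
groups~\cite{EM}.

Let $G$ be the free group on $g_1,g_2,\ldots$, and let $\mathbb F$ be the
group with two elements. Let $I$ be a non-empty set, and let
$L=(\ell_j)_{j\in J}$ be a family of injective sequences in $I$. We let $G$
act on
\[X(I,L)=(\mathbb F^G)^I\times\mathbb F^J\]
by
\[g_n(x,y)=\bigl(g_nx,\ (y_j+x_{\ell_j(n)}(1))_{j\in J}\bigr),\]
where $(gx)_i(h)=x_i(g^{-1}h)$. The action is topologically free because the
shift on $\mathbb F^G$ is.

\begin{Prop}\label{p:transitive}
If the ranges of the $\ell_j$ have pairwise finite intersections, then the
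action on $X(I,L)$ is topologically transitive. If $\ell_j=\ell_{j'}$ for some
$j\neq j'$, then it is not.
\end{Prop}
\begin{proof}
In the second case $y_j+y_{j'}$ is a non-constant invariant continuous
function. For the first, let $U$ and $V$ be basic open sets prescribing
$x_i(h)$ and $y_j$ for $i,h,j$ in finite sets $I_0,F,J_0$. For large $n$, the
sets $F$ and $g_n^{-1}F$ are disjoint, and the indices $\ell_j(n)$ with
$j\in J_0$ are distinct and lie outside $I_0$. Choose the $x_i$ with
$i\in I_0$ so that $x$ meets the requirements of $U$ and $g_nx$ meets those of
$V$. Choose $y$ as required by $U$. The values $x_{\ell_j(n)}(1)$ with
$j\in J_0$ are still free, and we choose them so that $g_n(x,y)\in V$.
\end{proof}

Fix a regular uncountable cardinal $\kappa$. For each ordinal $\gamma<\kappa$
of cofinality $\omega$, fix a strictly increasing sequence $\ell_\gamma$ with
supremum $\gamma$. For a set $W$ of such ordinals, put
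$X_W=X(\kappa,(\ell_\gamma)_{\gamma\in W})$. This space is homeomorphic to
$\{0,1\}^\kappa$, and the action on it is topologically transitive by
Proposition~\ref{p:transitive}.

Let $\BB_W$ be the Boolean algebra of regular open subsets of $X_W$. For
$\delta<\kappa$, projection onto the coordinates $x_i$ and $y_\gamma$ with
$i,\gamma<\delta$ is an open equivariant map. The regular open sets depending
only on these coordinates form an invariant complete subalgebra
$\BB_{W,\delta}$. When $\delta$ is understood, we write $\overline a$ for the
least element of $\BB_{W,\delta}$ above $a\in\BB_W$. Note that
$\overline{e\wedge a}=e\wedge\overline a$ for $e\in\BB_{W,\delta}$.

\begin{Prop}\label{p:detect}
We have $\delta\notin W$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $\overline a\wedge\overline{a'}\neq0$ and
$\overline b\wedge\overline{b'}\neq0$, there is $g\in G$ with
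$\overline{ga\wedge b}\wedge\overline{ga'\wedge b'}\neq0$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $Y$ be the fiber product of two copies of $X_W$ over the coordinates below
$\delta$. The sets $(a\times a')\cap Y$ with $a,a'\in\BB_W$ form a base for
$Y$, and such a set is non-empty exactly when
$\overline a\wedge\overline{a'}\neq0$. So $(*)$ says that the action on $Y$ is
topologically transitive.

Now $Y$ is itself of the form $X(I,L)$. The set $I$ consists of $\delta$ and
two copies of $\kappa\setminus\delta$. The family $L$ contains one copy of
$\ell_\gamma$ for each $\gamma\in W$ below $\delta$. For each
$\gamma\in W$ with $\gamma\geq\delta$ it contains two copies, whose terms
outside $\delta$ are taken in the respective copies of
$\kappa\setminus\delta$. These two copies share only finitely many terms if
$\gamma>\delta$, and they coincide if $\gamma=\delta$. Sequences belonging to
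different $\gamma$ share only finitely many terms. The result follows from
Proposition~\ref{p:transitive}.
\end{proof}

\begin{Prop}\label{p:club}
If the actions on $S_{X_W}$ and $S_{X_{W'}}$ are orbit equivalent, then
$W\cap C=W'\cap C$ for some closed unbounded set $C\subseteq\kappa$.
\end{Prop}
\begin{proof}
Use the orbit equivalence to identify $\BB_W$ with $\BB_{W'}$, and write the
second action as $h*a$. We have elements $e_{g,h}$ satisfying~\eqref{eq:oe}
such that $ga=h*a$ for all $a\leq e_{g,h}$.

By the countable chain condition, each regular open set depends on only
countably many coordinates, in either presentation. For a limit ordinal
$\delta$, the algebra $\BB_{W,\delta}$ is completely generated by the clopen
sets depending on coordinates below some $\beta<\delta$. For each
$\beta<\kappa$ there are fewer than $\kappa$ such clopen sets. The same is
true for $W'$. Since $\kappa$ is regular and uncountable, there is a closed
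unbounded set $C$ such that, for $\delta\in C$, the algebras $\BB_{W,\delta}$
and $\BB_{W',\delta}$ coincide and contain every $e_{g,h}$.

Let $\delta\in C$, and suppose that
$d=\overline{ga\wedge b}\wedge\overline{ga'\wedge b'}$ is non-zero. Choose $h$
such that $e=ge_{g,h}\in\BB_{W,\delta}$ meets $d$. Then $e\wedge ga\leq h*a$
and $e\wedge ga'\leq h*a'$, and so
\[\overline{(h*a)\wedge b}\wedge\overline{(h*a')\wedge b'}\geq e\wedge d\neq0.\]
Thus $(*)$ for the first action implies $(*)$ for the second. The converse
holds by symmetry, and Proposition~\ref{p:detect} finishes the proof.
\end{proof}

A $C^*$-algebra is \emph{small} if it has a unital complete isometry into the
bounded operators on a separable Hilbert space. We recall from~\cite{SW07}
and~\cite[Section~1]{SW13} that the cross-product of a free ergodic action of
a countable group on a separable Stonean space $S$ is small and has the same
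weight as $C(S)$, and that algebras with the same weight have the same
spectroid.

\begin{Thm}\label{t:many}
Let $\kappa$ be a regular uncountable cardinal and let $S=S_X$ with
$X=\{0,1\}^\kappa$. Up to isomorphism, exactly $2^\kappa$ factors arise as
cross-products of free ergodic actions of countable groups on $S$, and all of
them are wild. If $\kappa\leq\mathfrak c$, and in particular if
$\kappa=\aleph_1$, then they are small and all have the same weight and the
same spectroid.
\end{Thm}
\begin{proof}
The ordinals of cofinality $\omega$ below $\kappa$ can be split into $\kappa$
disjoint stationary sets~\cite[Chapter~8]{Jech}. Taking unions gives
$2^\kappa$ sets $W$, any two of which have stationary symmetric difference.
The corresponding actions on $S$ are free and ergodic, and no two are orbit
equivalent by Proposition~\ref{p:club}. Their cross-products are pairwise
non-isomorphic by Proposition~\ref{p:products} and Theorem~\ref{t:main}.

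For the upper bound, the Boolean algebra of regular open subsets of $X$ has at
most $\kappa^{\aleph_0}$ elements, and an automorphism of it is determined by
its values on the $\kappa$ clopen subsets of $X$. So there are at most
$2^\kappa$ countable groups of homeomorphisms of $S$.

The algebra $C(S)$ is selective and has no minimal projections, so it has no
normal state. Hence none of the cross-products is a von Neumann algebra. If
$\kappa\leq\mathfrak c$, then $X$, and therefore $S$, is separable, and the
last assertion follows from the facts recalled above.
\end{proof}

\end{document}
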